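\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defis}[lem]{Definitions}
\newtheorem{exem}[lem]{Example}

\begin{document}

\title[The monoid of an exchange ring of stable rank one]{The monoid of an exchange ring\\ of stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the realization problem for exchange rings in the cancellative case. A commutative monoid is the monoid of finitely generated projective modules over an exchange ring of stable rank one if and only if it is conical, cancellative and has refinement. In particular, every interpolation group with order-unit is the ordered $K_0$-group of such a ring. The ring can be taken to be an algebra over any given field, and no assumption is made on perforation or on cardinality. We deduce that every countable simple separative conical refinement monoid comes from a simple exchange algebra, and that the dimension groups which are known not to come from von Neumann regular rings do come from exchange rings.
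\end{abstract}

\maketitle

\section*{Introduction}

The direct sum decompositions of the finitely generated projective modules over a ring $R$ are recorded by the monoid $V(R)$ of their isomorphism classes. The simplest situation is that of a semiprime ring which equals its socle, where this monoid is free. Aranda Pino, Mart\'{\i}n Barquero, Mart\'{\i}n Gonz\'alez and Siles Molina \cite{AMMS} showed, as a step towards a structure theory of Leavitt path algebras, that the socle of such an algebra is generated by the line points of the graph and is locally matricial. Once the minimal ideals are left behind, the natural setting for a decomposition theory is the class of exchange rings. It contains the locally matricial algebras, the von Neumann regular rings, the C*-algebras of real rank zero \cite{AGOP}, and the Leavitt path algebras of graphs with Condition (K) \cite{APS}.

The monoid of an exchange ring is conical and has refinement. The \emph{realization problem} asks whether these are the only restrictions. It was raised by Goodearl \cite{G2} for regular rings, and it has been studied for both regular and exchange rings (see \cite{A}, \cite{AG2} and \cite{W3}). It was one of the motivations for introducing Leavitt path algebras in \cite{AMP}. Graph methods have since realized the monoids of row-finite graphs \cite{AB} and all finitely generated conical refinement monoids \cite{ABP}; see \cite{ABCPV} for recent work in this direction.

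We are concerned with cancellative monoids, which correspond to exchange rings of stable rank one. The question is then which interpolation groups occur as ordered $K_0$-groups. Finitely generated monoids are of little help here, because a cancellative direct limit of finitely generated conical refinement monoids is unperforated \cite{AG1}. The unperforated directed interpolation groups, or dimension groups, come from locally matricial algebras when their cardinality is at most $\aleph_1$ (\cite{EHS}, \cite{GH}). Some groups with torsion come from unit-regular rings \cite{G3}, and the countable simple weakly unperforated ones come from C*-algebras of real rank zero \cite{EG}. On the other hand, Wehrung \cite{W1} found a dimension group of cardinality $\aleph_2$ which comes from no regular ring. As far as we know, the question for exchange rings was open both for countable interpolation groups and for dimension groups of large cardinality.

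We answer it completely: \emph{over any field, the positive cone of every interpolation group is the monoid of an exchange algebra of stable rank one} (Theorem \ref{main}). We do not settle the problem for non-cancellative monoids, apart from the countable simple separative ones. Nor do we settle it for regular rings; Proposition \ref{regular} shows exactly when our construction produces one.

A Leavitt path algebra is obtained from a path algebra by inverting certain maps between projective modules. Our algebras also come from a graph by inverting maps. The vertices of the graph are the elements of the group, and the order of the group decides which maps are inverted. This adapts two classical ideas. One is the inversion of the maps that are full for a rank function, due to Cohn \cite{C} and Schofield \cite{S}. The other is King's notion of a semistable representation \cite{K}. In both of them the weights are real numbers. We take them in a partially ordered group, where a finite set of weights need not have a least element, and we show that interpolation is enough to replace it.

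The paper has four sections. Section 1 collects the background and introduces the representations we work with. In Section 2 we invert maps between them and prove that the weight of a representation survives. Section 3 contains a criterion for decomposing an object along given morphisms, from which we obtain the exchange property. In Section 4 we prove the realization theorem, derive its consequences, and describe the socle and the regularity of the resulting algebras.

\section{Definitions and preliminary results}

Throughout, $K$ is a field. A commutative monoid $M$ is \emph{conical} if $a+b=0$ implies $a=b=0$. It has \emph{refinement} if, whenever $a_1+a_2=b_1+b_2$, there are $c_{ij}\in M$ with $a_i=c_{i1}+c_{i2}$ and $b_j=c_{1j}+c_{2j}$. We write $a\le b$ if $a+c=b$ for some $c\in M$. An element $u$ is an \emph{order-unit} if every element lies below a multiple of $u$. A nonzero conical monoid is \emph{simple} if all its nonzero elements are order-units.

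Let $G$ be a partially ordered abelian group, with positive cone $G^+$. It is an \emph{interpolation group} if, given finite nonempty families with $a_i\le b_j$ for all $i,j$, there is $c\in G$ with $a_i\le c\le b_j$ for all $i,j$. The conical cancellative refinement monoids are exactly the positive cones of interpolation groups \cite[Chapter 2]{G1}. An \emph{order-unit} of $G$ is an element $u\in G^+$ such that every element of $G$ lies below a multiple of $u$.

All our rings have local units, and $V(R)$ denotes the monoid of isomorphism classes of finitely generated projective unitary right $R$-modules. A unital ring $R$ is an \emph{exchange ring} if for every $x\in R$ there is an idempotent $e\in xR$ with $1-e\in(1-x)R$. It has \emph{stable rank one} if $aR+bR=R$ implies that $a+bc$ is invertible for some $c\in R$. A ring with local units is said to have either property if all its corners $eRe$, with $e$ idempotent, have it. We use the following facts about a unital exchange ring $R$ with Jacobson radical $J(R)$.

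\begin{enumerate}
\item[(E1)] Every right ideal not contained in $J(R)$ contains a nonzero idempotent \cite[Proposition 1.9]{N}.
\item[(E2)] The monoid $V(R)$ is conical and has refinement. The ring $R/J(R)$ is an exchange ring, and $V(R)\to V(R/J(R))$ is an isomorphism \cite[Section 1]{AGOP}.
\item[(E3)] The ring $R$ has stable rank one if and only if $V(R)$ is cancellative \cite[Theorem 9]{Y}.
\end{enumerate}

We now fix a partially ordered abelian group $G$. Interpolation will not be needed until Theorem \ref{exchange}.

\begin{defis}
A \emph{representation} is a finite-dimensional graded $K$-vector space $X=\bigoplus_{g\in G}X_g$ together with linear maps $t_n\colon X\to X$, for $n\in\N$, all but finitely many of them zero. The maps $t_n$ are not required to be homogeneous. A \emph{morphism} is a linear map that preserves degrees and commutes with every $t_n$. The \emph{weight} of $X$ is
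$$\theta(X)=\sum_{g\in G}(\dim_K X_g)\,g\in G.$$
For $g\in G$ we denote by $W(g)$ the one-dimensional representation concentrated in degree $g$ on which every $t_n$ is zero.
\end{defis}

Thus we are considering representations of the graph with vertex set $G$ and with one edge $(g,h,n)$ from $g$ to $h$ for each $n\in\N$. This edge acts as the component $X_g\to X_h$ of $t_n$. The representations form an abelian category, and the subrepresentations of $X$ are the graded subspaces invariant under all the $t_n$. The weight is additive on short exact sequences. In particular,
\begin{equation}\label{modular}
\theta(B_1)+\theta(B_2)=\theta(B_1+B_2)+\theta(B_1\cap B_2)
\end{equation}
for subrepresentations $B_1,B_2$ of $X$. Since $X$ is finite-dimensional, \emph{its subrepresentations have only finitely many different weights}.

\begin{defis}
A representation $X$ is \emph{positive} if $\theta(B)\ge0$ for every subrepresentation $B\subseteq X$. It is \emph{null} if it is positive and $\theta(X)=0$.
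\end{defis}

\begin{lem}\label{null}
\begin{enumerate}
\item Subrepresentations and extensions of positive representations are positive. Extensions of null representations are null.
\item Let $h\colon N\to X$ be a morphism, with $N$ null and $X$ positive. Then $\ker h$ and $h(N)$ are null, and $\coker h$ is positive. If $X$ is null, so is $\coker h$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The claim on subrepresentations is clear. Suppose that $X\subseteq Y$ and that $X$ and $Y/X$ are positive. For $B\subseteq Y$ we have $\theta(B)=\theta(B\cap X)+\theta((B+X)/X)\ge0$. The last claim now follows from additivity.

(2) Both $\ker h$ and $h(N)$ are positive, and their weights add up to $\theta(N)=0$. Hence both weights are zero. A subrepresentation of $\coker h$ has the form $B/h(N)$ with $B\subseteq X$, and its weight is $\theta(B)\ge0$. Finally, $\theta(\coker h)=\theta(X)$.
\end{proof}

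\section{The category of fractions}

Let $\Sigma$ be the class of those morphisms between positive representations whose kernel and cokernel are null. It contains all the isomorphisms between positive representations.

\begin{lem}\label{fractions}
\begin{enumerate}
\item The class $\Sigma$ is closed under composition.
\item Let $s\colon X\to X'$ be in $\Sigma$ and let $h\colon X\to Y$ be a morphism with $Y$ positive. Then there are $s'\colon Y\to Y'$ in $\Sigma$ and $h'\colon X'\to Y'$ with $h's=s'h$.
\item Let $s\colon X\to X'$ be in $\Sigma$ and let $h\colon X'\to Y$ be a morphism with $Y$ positive and $hs=0$. Then $s'h=0$ for some $s'\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For composable $r,s\in\Sigma$ there is an exact sequence
$$0\to\ker s\to\ker rs\to\ker r\xrightarrow{\ \delta\ }\coker s\to\coker rs\to\coker r\to0.$$
The kernel and the cokernel of $\delta$ are null by Lemma \ref{null}(2). So $\ker rs$ and $\coker rs$ are extensions of null representations.

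(2) Take the pushout $Y'=(X'\oplus Y)/\{(s(x),-h(x))\mid x\in X\}$, with its natural maps $h'$ and $s'$. Then $\ker s'=h(\ker s)$ and $\coker s'\cong\coker s$. By Lemma \ref{null}(2), $\ker s'$ is null and $Y/\ker s'$ is positive. Hence $Y'$ is an extension of positive representations, and $s'\in\Sigma$.

(3) The morphism $h$ factors through the null representation $\coker s$. By Lemma \ref{null}(2), the projection $s'\colon Y\to Y/h(X')$ belongs to $\Sigma$.
\end{proof}

The lemma says that $\Sigma$ admits a calculus of left fractions in the category of positive representations. This category is essentially small, since every representation is isomorphic to one on some $K^d$ with homogeneous standard basis. Let $\A=\A_K(G)$ be the category obtained from it by inverting $\Sigma$. By \cite[Chapter I, \S\S2--3]{GZ}, it has the following properties.

\begin{enumerate}
\item[(F1)] The category $\A$ is additive and $K$-linear, its objects are the positive representations, and the canonical functor to $\A$ is $K$-linear.
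\item[(F2)] Every morphism $P\to Q$ in $\A$ has the form $s^{-1}f$, where $f\colon P\to X$ is a morphism of positive representations and $s\colon Q\to X$ is in $\Sigma$.
\item[(F3)] Two morphisms $f,f'$ of positive representations become equal in $\A$ if and only if $sf=sf'$ for some $s\in\Sigma$.
\end{enumerate}

We use the same letter for a morphism of representations and for its image in $\A$. From now on, $\Hom$ and $\End$ refer to $\A$. Our first concern is to show that the localization does not identify too many objects.

\begin{lem}\label{above}
Let $s\colon P\to X$ be in $\Sigma$. Then $\theta(X)=\theta(P)$, and $\theta(B)\ge\theta(P)$ for every subrepresentation $B$ of $X$ containing $s(P)$.
\end{lem}

\begin{proof}
Since $\ker s$ is null, $\theta(s(P))=\theta(P)$. Hence $\theta(B)-\theta(P)$ is the weight of the subrepresentation $B/s(P)$ of the null representation $\coker s$. This weight lies in $G^+$, and it is zero when $B=X$.
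\end{proof}

\begin{prop}\label{retract}
Let $\alpha\colon X\to Y$ and $\beta\colon Y\to X$ be morphisms in $\A$ with $\beta\alpha=1_X$. Then $\theta(X)\le\theta(Y)$. In particular, objects which are isomorphic in $\A$ have the same weight.
\end{prop}

\begin{proof}
By (F2) we can write $\alpha=s^{-1}a$, with $a\colon X\to Y'$ and with $s\colon Y\to Y'$ in $\Sigma$. Next write $\beta s^{-1}=r^{-1}b$, with $b\colon Y'\to X'$ and with $r\colon X\to X'$ in $\Sigma$. Then $ba=r$ in $\A$. By (F3) and Lemma \ref{fractions}(1), after composing $b$ and $r$ with a member of $\Sigma$ we may assume that $ba=r$ as morphisms of representations. Thus $b(Y')$ contains $r(X)$. Using Lemma \ref{above} twice, and the positivity of $Y'$, we get
$$\theta(X)\le\theta(b(Y'))=\theta(Y')-\theta(\ker b)\le\theta(Y')=\theta(Y).\qedhere$$
\end{proof}

\section{Decompositions and the exchange property}

All the isomorphisms that we need come from the next result. Its hypothesis is modelled on the condition in Rado's theorem on independent transversals \cite{R}.

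\begin{prop}\label{key}
For $i=1,\dots,m$, let $f_i\colon P_i\to X$ be a morphism of positive representations, and let $p_i\in G^+$. Suppose that $p_1+\dots+p_m=\theta(X)$, and that
\begin{equation}\label{rado}
\theta(B)\ \ge\sum_{\{i\,\mid\, f_i(P_i)\subseteq B\}}p_i
\end{equation}
for every subrepresentation $B\subseteq X$. Then there are morphisms $\alpha_i\colon W(p_i)\to P_i$ in $\A$ such that
$$(f_1\alpha_1,\dots,f_m\alpha_m)\colon W(p_1)\oplus\dots\oplus W(p_m)\longrightarrow X$$
is an isomorphism in $\A$.
\end{prop}

\begin{proof}
Almost all the maps $t_n$ vanish on $X$. So we can choose pairwise disjoint finite sets $N_1,\dots,N_m\subseteq\N$, with $|N_i|=\dim_KP_i$, such that $t_n$ vanishes on $X$ for every $n$ in their union. Fix $n_0\in\N$ outside this union, and let $(b_n)_{n\in N_i}$ be a basis of $P_i$.

Take new vectors $w_i$ of degree $p_i$ and $z_i$ of degree $-p_i$, and form the graded spaces
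$$P_i'=P_i\oplus Kw_i\oplus Kz_i,\qquad Y=X\oplus\bigoplus_{i=1}^m(Kw_i\oplus Kz_i).$$
We make them into representations, keeping the given maps $t_n$ on $P_i$ and on $X$. In both spaces put $t_{n_0}z_i=w_i$. For $n\in N_i$ put
$$t_nz_i=b_n\ \text{ in }P_i',\qquad t_nz_i=f_i(b_n)\ \text{ in }Y.$$
All the remaining $t_nz_i$, and all the $t_nw_i$, are zero.

The only nonzero proper subrepresentation of $P_i'/P_i$ is the line spanned by $w_i$, which has weight $p_i\ge0$. As $\theta(P_i'/P_i)=0$, this quotient is null. So is $Y/X\cong\bigoplus_iP_i'/P_i$. Therefore $P_i'$ and $Y$ are positive, and the inclusions $\sigma_i\colon P_i\to P_i'$ and $\sigma\colon X\to Y$ belong to $\Sigma$.

Extend $f_i$ to a morphism $f_i'\colon P_i'\to Y$ by sending $w_i$ to $w_i$ and $z_i$ to $z_i$, so that $f_i'\sigma_i=\sigma f_i$. Let $\iota_i\colon W(p_i)\to P_i'$ be a morphism with image $Kw_i$. We claim that the injective morphism
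$$\iota=(f_1'\iota_1,\dots,f_m'\iota_m)\colon\bigoplus_iW(p_i)\longrightarrow Y$$
belongs to $\Sigma$. Its cokernel $Z$ is $X\oplus\bigoplus_iKz_i$ as a graded space, so $\theta(Z)=\theta(X)-\sum_ip_i=0$. It remains to check that $Z$ is positive.

Let $Z'\subseteq Z$ be a subrepresentation. Put $B=Z'\cap X$, and let $U$ be the image of $Z'$ in $Z/X=\bigoplus_iKz_i$. Let $I$ be the set of those $i$ for which $Z'$ contains an element $z=x+\sum_j\lambda_jz_j$ with $x\in X$ and $\lambda_i\ne0$. For such $i$ and $z$, and for $n\in N_i$, we have $t_nz=\lambda_if_i(b_n)$. Hence $f_i(P_i)\subseteq B$ for every $i\in I$, and \eqref{rado} gives
$$\theta(B)\ge\sum_{i\in I}p_i.$$
On the other hand, $U$ is a graded subspace of $\bigoplus_{i\in I}Kz_i$, and all the degrees that occur in this space are $\le0$. Hence
$$\theta(U)\ge-\sum_{i\in I}p_i.$$
Adding the two inequalities gives $\theta(Z')\ge0$, which proves the claim.

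Now set $\alpha_i=\sigma_i^{-1}\iota_i$. In $\A$ we have $\sigma f_i\alpha_i=f_i'\iota_i$. So $(f_1\alpha_1,\dots,f_m\alpha_m)=\sigma^{-1}\iota$, and this is an isomorphism.
\end{proof}

\begin{corol}\label{objects}
Every object $X$ of $\A$ is isomorphic to $W(\theta(X))$. The weight induces an isomorphism from the monoid of isomorphism classes of objects of $\A$ onto $G^+$.
\end{corol}

\begin{proof}
For the first statement apply Proposition \ref{key} with $m=1$, $f_1=1_X$ and $p_1=\theta(X)$. The weight is additive, and it is well defined on isomorphism classes by Proposition \ref{retract}. It is injective by the first statement. It is surjective because $W(g)$ is positive for $g\in G^+$.
\end{proof}

We can now bring in interpolation.

\begin{theor}\label{exchange}
Suppose that $G$ is an interpolation group. Let $P$ be an object of $\A$ and let $\varphi\in\End(P)$. Then there are $p_1,p_2\in G^+$ and morphisms $\alpha_i\colon W(p_i)\to P$ such that
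$$\omega=(\varphi\alpha_1,(1-\varphi)\alpha_2)\colon W(p_1)\oplus W(p_2)\longrightarrow P$$
is an isomorphism in $\A$.
\end{theor}

\begin{proof}
Write $\varphi=s^{-1}f_1$, where $s,f_1\colon P\to X$ and $s\in\Sigma$. Put $f_2=s-f_1$, so that $1-\varphi=s^{-1}f_2$, and let $d=\theta(P)=\theta(X)$. For $i=1,2$, let $\mathcal B_i$ be the set of subrepresentations of $X$ containing $f_i(P)$.

A member of $\mathcal B_1\cap\mathcal B_2$ contains $s(P)$, so its weight is at least $d$ by Lemma \ref{above}. This applies to $B_1+B_2$ whenever $B_1\in\mathcal B_1$ and $B_2\in\mathcal B_2$. Since $\theta(B_1\cap B_2)\ge0$, equation \eqref{modular} yields
$$d-\theta(B_2)\le\theta(B_1).$$
Each side takes only finitely many values. By interpolation there is $p_1\in G$ with
$$d-\theta(B_2)\le p_1\le\theta(B_1)\qquad\text{for all }B_1\in\mathcal B_1,\ B_2\in\mathcal B_2.$$
Put $p_2=d-p_1$. Taking $B_1=B_2=X$ shows that $p_1,p_2\in G^+$.

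We check \eqref{rado} for a subrepresentation $B\subseteq X$. If $B$ lies in neither $\mathcal B_i$, the condition holds because $X$ is positive. If $B\in\mathcal B_i$, then $\theta(B)\ge p_i$ by the choice of $p_1$. If $B$ lies in both sets, then $\theta(B)\ge d=p_1+p_2$. So Proposition \ref{key} provides an isomorphism $(f_1\alpha_1,f_2\alpha_2)$, and composing it with $s^{-1}$ gives $\omega$.
\end{proof}

\begin{corol}\label{split}
If $G$ is an interpolation group, then idempotents split in $\A$, and $\End(P)$ is an exchange ring for every object $P$.
\end{corol}

\begin{proof}
Given $\varphi\in\End(P)$, take $\omega$ as in Theorem \ref{exchange}, and let $\beta_i\colon P\to W(p_i)$ be the components of $\omega^{-1}$. Then
$$\varphi\alpha_1\beta_1+(1-\varphi)\alpha_2\beta_2=1_P,\qquad\beta_1\varphi\alpha_1=1_{W(p_1)}.$$
Hence $e=\varphi\alpha_1\beta_1$ is an idempotent which splits through $W(p_1)$. Moreover, $e\in\varphi\End(P)$ and $1-e\in(1-\varphi)\End(P)$. This is the exchange condition. If $\varphi$ is itself idempotent, then $\varphi e=e$ and $\varphi(1-e)=0$, so $\varphi=e$ splits.
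\end{proof}

\section{The monoid of an exchange ring of stable rank one}

\begin{defis}
Let $G$ be an interpolation group and let $u\in G^+$. We define the $K$-algebras
$$R_K(G)=\bigoplus_{g,h\in G^+}\Hom(W(h),W(g)),\qquad R_K(G,u)=\End(W(u)).$$
The product in $R_K(G)$ is composition when this is defined, and zero otherwise. The identity maps of the objects $W(g)$ are orthogonal idempotents, and their finite sums form a set of local units.
\end{defis}

\begin{theor}\label{main}
Let $K$ be a field and let $G$ be an interpolation group.
\begin{enumerate}
\item The algebra $R_K(G)$ is an exchange ring of stable rank one, and $V(R_K(G))\cong G^+$.
\item If $u$ is an order-unit of $G$, then $R=R_K(G,u)$ is a unital exchange ring of stable rank one, and $(V(R),[R])\cong(G^+,u)$. Hence $(K_0(R),[R])\cong(G,u)$ as partially ordered groups with order-unit. The same holds for $R/J(R)$.
\end{enumerate}
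These algebras have cardinality at most $\kappa=\max(|K|,|G|,\aleph_0)$.
\end{theor}

\begin{proof}
We recall a standard fact. Let $(W_j)$ be a family of objects in an additive category with split idempotents. Then $X\mapsto\bigoplus_j\Hom(W_j,X)$ is an equivalence from the direct summands of finite sums of the $W_j$ to the finitely generated projective right modules over $\bigoplus_{i,j}\Hom(W_j,W_i)$. By Corollary \ref{split} this applies to $\A$.

Every object of $\A$ is isomorphic to some $W(g)$ with $g\in G^+$. If $u$ is an order-unit, then $g\le nu$ for some $n$, and $W(g)\oplus W(nu-g)\cong W(u)^n$ by Corollary \ref{objects}. So in both (1) and (2) the category of finitely generated projective modules is equivalent to $\A$, and Corollary \ref{objects} computes its monoid.

Every corner of either algebra is isomorphic to the endomorphism ring of an object of $\A$, so it is an exchange ring by Corollary \ref{split}. Its monoid is a submonoid of $G^+$, so it has stable rank one by (E3). The statement on $R/J(R)$ follows from (E2) and (E3).

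Finally, there are at most $\kappa$ representations on the spaces $K^d$, and at most $\kappa$ morphisms between them. So there are at most $\kappa$ fractions.
\end{proof}

\begin{corol}\label{characterization}
For a commutative monoid $M$ and a field $K$ the following conditions are equivalent.
\begin{enumerate}
\item $M$ is conical, cancellative and has refinement.
\item $M\cong V(R)$ for an exchange $K$-algebra $R$ of stable rank one.
\item $M\cong V(R)$ for an exchange ring $R$ of stable rank one.
\end{enumerate}
If they hold and $u$ is an order-unit of $M$, then $R$ can be taken unital and semiprimitive, with $[R]$ corresponding to $u$.
\end{corol}

\begin{proof}
Assume (1). Then $M$ is the positive cone of its Grothendieck group, which is an interpolation group. So Theorem \ref{main} gives (2) and the last statement. Clearly (2) implies (3). If (3) holds, then $V(R)$ is a direct limit of monoids of corners of $R$, and (1) follows from (E2) and (E3).
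\end{proof}

We turn to simple rings. Recall that a monoid is \emph{separative} if $a+c=b+c$ implies $a=b$ whenever $c\le na$ and $c\le nb$ for some $n$ (see \cite[Lemma 2.1]{AGOP}).

\begin{corol}\label{simple}
Let $M$ be a simple conical refinement monoid which is either cancellative, or countable and separative. Let $0\ne u\in M$. Then, for every field $K$, there is a simple unital exchange $K$-algebra $S$ with $(V(S),[S])\cong(M,u)$. In the cancellative case $S$ has stable rank one.
\end{corol}

\begin{proof}
Suppose that $M$ is cancellative, and take $S$ unital and semiprimitive as in Corollary \ref{characterization}. By (E1), any nonzero ideal contains a nonzero idempotent $e$. The class of $eS$ is an order-unit, so $SeS=S$. Thus $S$ is simple.

Now suppose that $M$ is countable and separative, and that $a+c=b+c$ with $a\ne b$. By simplicity and separativity one of $a,b$ is zero, say $a=0$. For $x\ne0$ we have $x+c=(x+b)+c$, and hence $x=x+b$. In particular $2b=b$. Since $b$ is an order-unit, it follows that $x+y=b$ for some $y$. Replacing $y$ by $y+b$, we may take $y\ne0$. So $M\setminus\{0\}$ is a countable abelian group with neutral element $b$.

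By \cite{AGP}, every countable abelian group with a distinguished element is isomorphic to $(K_0(S),[S])$ for a purely infinite simple regular $K$-algebra $S$, and for such an algebra $V(S)\setminus\{0\}\cong K_0(S)$. Regular rings are exchange rings, so this $S$ is as required.
\end{proof}

\begin{exem}
The submonoid of $\mathbb Z$ generated by $2$ and $3$ is simple, conical and cancellative. By \cite{W2}, every such monoid order-embeds in a simple conical cancellative refinement monoid. So Corollary \ref{simple} gives, over any field, a simple exchange algebra of stable rank one with finitely generated projective modules $P$ and $Q$ such that $P^3\cong Q^2$, although $P$ is not isomorphic to a direct summand of $Q$. This cannot happen over the Leavitt path algebra of a row-finite graph, whose monoid is unperforated \cite{AMP}.
\end{exem}

In \cite{W3}, Wehrung constructed an exchange ring of cardinality $\aleph_3$ whose monoid is not that of any regular ring. The absence of a cardinality restriction in Theorem \ref{main} gives a smaller one.

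\begin{corol}
Every dimension group with order-unit is the ordered $K_0$-group of a unital semiprimitive exchange ring of stable rank one. There is such a ring $S$, of cardinality $\aleph_2$, for which $V(S)$ is not isomorphic to the monoid of any regular ring.
\end{corol}

\begin{proof}
The first statement is a particular case of Theorem \ref{main}. By \cite{W1} there is a dimension group $G$ with order-unit, of cardinality $\aleph_2$, whose positive cone is not the monoid of any regular ring. Apply Theorem \ref{main} to $G$ and a countable field. The resulting ring $S$ has at most $\aleph_2$ elements, and it cannot have fewer because $|V(S)|=\aleph_2$.
\end{proof}

For the rest of the paper we fix an interpolation group $G$ with order-unit $u$, and we write $R=R_K(G,u)$ and $S=R/J(R)$. The additive functor
$$H=\Hom(W(u),-)\otimes_RS$$
sends an object $X$ of $\A$ to a finitely generated projective $S$-module, whose class in $V(S)\cong G^+$ is $\theta(X)$. An \emph{atom} of $G^+$ is a minimal nonzero element. Atoms play here the role that line points play in \cite{AMMS}.

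\begin{prop}
Up to isomorphism, the minimal right ideals of $S$ are the modules $H(W(a))$, where $a$ is an atom of $G^+$. In particular, $S$ has nonzero socle if and only if $G^+$ has an atom.
\end{prop}

\begin{proof}
As $S$ is semiprime, a minimal right ideal is a direct summand of $S$. It is indecomposable, so its class is an atom. Conversely, let $a$ be an atom. From $a\le nu$ and refinement we get $a\le u$. Hence $H(W(a))\cong eS$ for an idempotent $e$, and $eS$ is indecomposable. By (E1), a nonzero right ideal contained in $eS$ contains a nonzero direct summand of $eS$. So it equals $eS$.
\end{proof}

We finish by deciding when $S$ is regular. Say that $p\in G^+$ is \emph{supported} by a morphism $\varphi\colon P\to Q$ of $\A$ if $\beta\varphi\alpha=1_{W(p)}$ for some morphisms $\alpha$ and $\beta$.

\begin{lem}\label{support}
Let $\varphi=s^{-1}f$, with $f\colon P\to X$ and $s\in\Sigma$. An element $p\in G^+$ is supported by $\varphi$ if and only if $p\le\theta(B)$ for every subrepresentation $B$ of $X$ containing $f(P)$.
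\end{lem}

\begin{proof}
The morphism $\varphi$ factors through each such $B$, so the condition is necessary by Proposition \ref{retract}. If it holds, then Proposition \ref{key} applies with $f_1=f$, $f_2=1_X$, $p_1=p$ and $p_2=\theta(X)-p$. It gives a morphism $\alpha\colon W(p)\to P$ such that $f\alpha$, and hence $\varphi\alpha$, has a left inverse.
\end{proof}

\begin{prop}\label{regular}
The algebra $S$ is von Neumann regular if and only if $G$ is lattice-ordered.
\end{prop}

\begin{proof}
Suppose that $G$ is lattice-ordered, and let $\varphi\in R$. Only finitely many weights occur in Lemma \ref{support}, so their infimum $p$ is the largest element supported by $\varphi$. Choose $\alpha,\beta$ with $\beta\varphi\alpha=1_{W(p)}$. It is enough to show that $\psi=\varphi-\varphi\alpha\beta\varphi$ lies in $J(R)$.

If it does not, then $\psi R$ contains a nonzero idempotent by (E1). Splitting this idempotent, we find a nonzero $q\in G^+$ and morphisms $\alpha',\beta'$ with $\beta'\psi\alpha'=1_{W(q)}$. Put $\alpha''=(1-\alpha\beta\varphi)\alpha'$ and $\beta''=\beta'(1-\varphi\alpha\beta)$. Then
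$$\beta\varphi\alpha''=0,\qquad\beta''\varphi\alpha=0,\qquad\beta''\varphi\alpha''=1_{W(q)}.$$
So the identity of $W(p)\oplus W(q)\cong W(p+q)$ factors through $\varphi$. This contradicts the choice of $p$.

Conversely, suppose that $S$ is regular, and let $a,b\in G^+$. Let $X=Kw\oplus Kz$, with $w$ of degree $a$ and $z$ of degree $b-a$. Put $t_1z=w$ and $t_1w=0$, and let the other $t_n$ be zero. The subrepresentations of $X$ are $0$, $Kw$ and $X$, with weights $0$, $a$ and $b$, so $X$ is positive. By Lemma \ref{support}, the inclusion $f\colon W(a)\cong Kw\to X$ supports every $p\in G^+$ with $p\le a,b$.

Since $S$ is regular, the image of $H(f)$ is a finitely generated projective module, and its class $c$ satisfies $c\le a,b$. If $p$ is supported by $f$, then $H(W(p))$ is a retract of this image, so $p\le c$. By interpolation, every common lower bound of $a$ and $b$ in $G$ lies below one in $G^+$. Hence $c$ is the infimum of $a$ and $b$ in $G$. Any two elements of $G$ can be translated into $G^+$ by a multiple of $u$, so $G$ is lattice-ordered.
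\end{proof}

\end{document}
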